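\documentclass{amsart}

\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\closed}{\mathrm{closed}}
\newcommand{\us}{\underline{s}}
\newcommand{\ue}{\underline{e}}
\newcommand{\veta}{\boldsymbol{\eta}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sv}{sv}

\title[The single-valued relation in genus zero]{A short proof of the single-valued relation between string amplitudes in genus zero}
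\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Dupont proved that the Laurent expansions of open and closed string amplitudes in genus zero are the period and the single-valued period of one series of motivic multiple zeta values. We give a short proof of this theorem, for any number of points and any logarithmic form. Integrating out all variables but one, we show that the two amplitudes satisfy the same explicit recursion, and we use this recursion to define the motivic series. The proof needs no counter-terms and no motives of moduli spaces. Its arithmetic input is the description of single-valued multiple zeta values by polylogarithms in one variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler's beta integral}
The method is already visible for four points. For small $s,t>0$, consider the beta integral and its complex analogue
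$$Z(s,t)=\int_0^1 \frac{x^s(1-x)^t}{x}\,dx\ ,\qquad J(s,t)=\int_\CC \frac{|x|^{2s}|1-x|^{2t}}{x}\,\frac{d^2x}{\pi\,\overline x(1-\overline x)}\ ,$$
where $d^2x$ is Lebesgue measure. The two measures obey the same rule:
\begin{equation}\label{FTC}
\int_0^1\frac{dg}{dx}\,dx=g(1)-g(0)\ ,\qquad \int_\CC\frac{\partial g}{\partial x}\,\frac{d^2x}{\pi\,\overline x(1-\overline x)}=g(1)-g(0)\ .
\end{equation}
Here $g$ is continuous, smooth away from $0$ and $1$, and $o(|x|)$ at infinity, and the integrals are assumed to converge absolutely. The second identity is the Cauchy--Pompeiu formula, that is, Stokes' theorem outside small discs around $0,1,\infty$.

The functions $(1-x)^t$ and $|1-x|^{2t}$ satisfy the same differential equation in $x$ and have the same value at $0$. Expanding them in $t$ and integrating by parts repeatedly with \eqref{FTC} gives
\begin{equation}\label{introbeta}
Z(s,t)=\frac1s+\sum_{k\geq0,\,l\geq1}(-s)^k(-t)^l\,\zeta(\{1\}^{l-1},k+2)\ ,
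\end{equation}
and the same formula for $J(s,t)$ with single-valued multiple zeta values $\zeta^{\sv}$ in place of $\zeta$. Both series are therefore images of the one in which $\zeta$ is replaced by its motivic version $\zeta^\mm$. We shall see that the general case is a matrix form of this computation.

\subsection{Amplitudes with any number of points}
Let $n\geq0$, and place $n+3$ points at $t_0=0$, $t_1,\ldots,t_n$, $t_{n+1}=1$ and $\infty$. After solving momentum conservation, the free Mandelstam variables $\us=(s_{ij})$ are indexed by the pairs $0\leq i<j\leq n+1$ other than $(0,n+1)$. Sums and products over $i<j$ range over these pairs. Let $\Omega_n^\bullet$ be the graded $\QQ$-algebra of forms generated by the $d\log(t_j-t_i)$. The open and closed string amplitudes of $\omega=f\,dt_1\wedge\cdots\wedge dt_n\in\Omega^n_n$ are
\begin{align*}
I^\open(\omega)&=\int_{0<t_1<\cdots<t_n<1}\ \prod_{i<j}(t_j-t_i)^{s_{ij}}\,f\,dt_1\cdots dt_n\ ,\\
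I^\closed(\omega)&=\int_{\CC^n}\ \prod_{i<j}|t_j-t_i|^{2s_{ij}}\,f\,\frac{d^2t_1\cdots d^2t_n}{\pi^n\prod_{i=0}^n(\overline t_{i+1}-\overline t_i)}\ .
\end{align*}
These are the integrals of \cite[\S3.2]{BD2}, after the substitution $t\mapsto\overline t$ in the second.

A \emph{chord} of the $(n+3)$-gon is encoded by an interval of integers $c=[a,b]\neq[0,n+1]$ with $0\leq a<b\leq n+1$. Two chords are \emph{non-crossing} if the intervals are nested or disjoint. Each chord determines a boundary divisor $D_c$ of $\Mbar_{0,n+3}$ and a linear form
$$s_c=\sum_{a\leq i<j\leq b}s_{ij}\ .$$
The passage from the $s_{ij}$ to the $s_c$ is unitriangular, so the $s_c$ are also coordinates.

Let $\Ho=\bigoplus_k\Ho_k$ be the $\QQ$-algebra of motivic multiple zeta values, graded by weight. It has two algebra homomorphisms $\per,\sv:\Ho\to\RR$, which send $\zeta^\mm$ to $\zeta$ and to $\zeta^{\sv}$ respectively \cite{BrSV}. The second is the de Rham projection followed by the single-valued period map, written $\mathsf s\,\pi^{\mm,\mathrm{dR}}$ in \cite{BD2}.

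\begin{theorem}[Brown--Dupont]\label{main}
Let $\omega\in\Omega^n_n$. Both amplitudes have Laurent expansions in the $s_c$ at $\us=0$, and there is a series
$$I^\mm(\omega)=\sum_{\ue=(e_c),\ e_c\geq-1}\xi_{\ue}\,\prod_c s_c^{e_c}\ ,\qquad \xi_{\ue}\in\Ho_{n+\sum_c e_c}\ ,$$
such that, coefficient by coefficient,
$$\per\,I^\mm(\omega)=I^\open(\omega)\qquad\hbox{and}\qquad\sv\,I^\mm(\omega)=I^\closed(\omega)\ .$$
In each non-zero term, the chords with $e_c=-1$ are pairwise non-crossing and $\omega$ has a pole along the corresponding divisors $D_c$.
\end{theorem}

This comprises Theorems 1.2 and 1.3 of \cite{BD2}, with the information on poles and weights from \S\S4--5 of that paper. The relation was conjectured by Stieberger \cite{St} and Stieberger--Taylor \cite{ST}. Brown and Dupont subtract counter-terms indexed by sets of chords, rewrite each coefficient as a period of a larger moduli space, and apply their theory of single-valued integration \cite{BD1}. Schlotterer and Schnetz \cite{SS} gave an inductive derivation which assumes a subtraction scheme and some properties of the single-valued map. Vanhove and Zerbini \cite{VZ} used single-valued hyperlogarithms to obtain the weaker statement that the closed string coefficients are single-valued multiple zeta values.

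Our proof is an induction on $n$. We fix $x=t_n$ and integrate over the other variables. This produces a vector $R(x)$ which satisfies a Knizhnik--Zamolodchikov (KZ) equation, the same in the open and closed cases, and $R(0)$ is a vector of amplitudes with one point fewer. Solving the equation by iteration and integrating over $x$ gives the analogue of \eqref{introbeta} for forms divisible by $dx/x$ (Theorem \ref{recursion}). The other forms are reached by integration by parts and linear algebra over $\QQ$.

The use of the KZ equation for such an induction is due to Terasoma \cite{Te}, following Aomoto \cite{Ao}, and was applied to open strings in \cite{BSST}. The work closest to ours is that of Baune, Broedel and Zerbini \cite{BBZ}, who carried it over to closed strings using the Deligne associator and deduced the weaker statement above. The role of \eqref{FTC} goes back to \cite{Sc,SS}. The recursions of \cite{Te,BSST,BBZ} introduce an auxiliary point, work with special bases of integrals, identify regularised values at both $x=0$ and $x=1$, and then let the auxiliary exponents tend to zero. None of these steps is needed here. A single estimate (Proposition \ref{estimate}) determines the solution, and the matrices in the equation never have to be computed.

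Unlike \cite{BD2}, we rely on the theory of polylogarithms in one variable. We do not reprove the counter-term formula of that paper, which is no longer needed for Theorem \ref{main}, or its separate results on cohomology with coefficients.

\subsection{Contents}
In \S\ref{sect:amp} we prove that the Laurent expansions exist and justify integration by parts. The differential equation and the estimate for $R(x)$ are in \S\ref{sect:fibre}. Section \ref{sect:one} concerns functions of one variable. In \S\ref{sect:mot} we derive the recursion and prove Theorem \ref{main}. Apart from textbook analysis, the results we quote are stated in \S\ref{sect:boundary} and \S\ref{sect:polylog}.

\section{Open and closed amplitudes on \texorpdfstring{$\M_{0,n+3}$}{M0,n+3}}\label{sect:amp}

\subsection{Common notation}
We treat the two amplitudes together by means of the following dictionary. A statement which mentions neither case holds in both.
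$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\hbox{open}&\hbox{closed}\\ \hline
\|z\|&|z|&|z|^2\\
X_n&\{0<t_1<\cdots<t_n<1\}&\{t\in\CC^n: t_i\neq t_j\hbox{ for }i<j\}\\
d\mu_n&dt_1\cdots dt_n&\pi^{-n}\prod_{i=0}^n(\overline t_{i+1}-\overline t_i)^{-1}\,d^2t_1\cdots d^2t_n\\
\partial&d&\hbox{the holomorphic part of }d
\end{array}$$
For a function of one variable, define $g'$ by $\partial g=g'\,dx$. The density of $\mu_n$ is smooth and nowhere zero on $X_n$, and is annihilated by $\partial$. Put
$$K=\prod_{i<j}\|t_j-t_i\|^{s_{ij}}\ ,\qquad\omega_{\us}=\sum_{i<j}s_{ij}\,d\log(t_j-t_i)\ ,\qquad\langle h\,dt_1\wedge\cdots\wedge dt_n\rangle=\int_{X_n}h\,d\mu_n\ .$$
Then $\partial K=K\omega_{\us}$ and $I(\omega)=\langle K\omega\rangle$, and \eqref{FTC} reads $\int g'\,d\mu_1=g(1)-g(0)$.

\subsection{Boundary divisors}\label{sect:boundary}
We recall some standard facts \cite[\S2]{BrENS}. The variety $\Mbar_{0,n+3}$ is smooth and projective over $\QQ$, and the complement of $\M_{0,n+3}$ is a simple normal crossing divisor. For a chord $c$, let $D_c$ be the component where the points $t_i$, $i\in c$, collide. The function $t_j-t_i$ has order one along $D_c$ if $i,j\in c$, and order zero otherwise. The divisors $D_c$ and $D_{c'}$ meet only if $c,c'$ are non-crossing. The closure of the real simplex meets no boundary component other than the $D_c$. Finally, the form
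$$\nu=\prod_{i=0}^n(t_{i+1}-t_i)^{-1}\,dt_1\wedge\cdots\wedge dt_n$$
has simple poles along the $D_c$ and no other poles \cite[Proposition 2.7]{BCS}.

\subsection{Convergence and poles}
The following is the classical argument for continuing complex powers \cite{At}; see \cite{BVZ} for its use with string integrals.

\begin{proposition}\label{laurent}
The integral $I(\omega)$ converges absolutely if $\us$ is small and $\mathrm{Re}(s_c)>0$ for all $c$. In this region
$$I(\omega)=\sum_J\frac{h_J(\us)}{\prod_{c\in J}s_c}\ ,$$
where the $h_J$ are holomorphic near $\us=0$, and $J$ ranges over sets of pairwise non-crossing chords $c$ such that $\omega$ has a pole along $D_c$.
\end{proposition}

\begin{proof}
By a partition of unity on the closure of $X_n$ in $\Mbar_{0,n+3}$, we may work in a real or complex chart, centred at a point of this closure, in which the boundary is $z_1\cdots z_l=0$. Each $t_j-t_i$ is a unit times a Laurent monomial in $z_1,\ldots,z_l$. Hence $\omega$ has at most simple poles, and $K$ is the product of $\prod_k\|z_k\|^{\alpha_k}$ and a smooth function which is entire in $\us$. Here $\alpha_k$ is a linear form in $\us$, equal to $s_c$ if $z_k$ defines $D_c$. Number the coordinates so that $z_1,\ldots,z_p$ define those $D_c$ along which $\omega$ has a pole. These chords are pairwise non-crossing.

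In the open case the domain is a union of orthants, and $\omega$ has no pole along $z_k=0$ for $k>p$. In the closed case the integrand is a constant multiple of $K\omega\wedge\overline\nu$, and for $k>p$ at most one of $\omega,\nu$ has a pole along $z_k=0$; we pass to polar coordinates, which supplies a factor $|z_k|$ for every $k\leq l$. In either case, with $u_k=|z_k|$, we are left with integrals of
$$\varphi\,\prod_{k\leq p}u_k^{\epsilon\alpha_k-1}\prod_{k>p}u_k^{\epsilon\alpha_k}\qquad(\epsilon=1\hbox{ or }2)$$
over $u_k\geq0$ and the remaining variables, where $\varphi$ is smooth, has fixed compact support and is entire in $\us$. This proves convergence. One integration by parts in each of $u_1,\ldots,u_p$ extracts the factor $\prod_{k\leq p}(-\epsilon\alpha_k)^{-1}$ and leaves an integral which is holomorphic near $\us=0$.
\end{proof}

Thus $I(\omega)$ has a Laurent expansion with exponents $e_c\geq-1$, which is determined by the values of $I(\omega)$ at real points. \emph{From now on $n\geq1$, we write $x=t_n$, and in all integrals the $s_{ij}$ are small positive real numbers.}

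\subsection{Integration by parts}

\begin{lemma}\label{IBP}
Let $\eta\in\Omega_n^{n-1}$, and let $\psi$ be either the constant $1$ or a smooth function with compact support in $X_1$. Then
$$\big\langle K\,\eta\wedge\big(\psi(x)\,\omega_{\us}+\psi'(x)\,dx\big)\big\rangle=0\ .$$
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\RR)$ with $\chi(0)=1$, and put $\chi_\varepsilon=\prod_{i<j}\chi(\varepsilon\log\|t_j-t_i\|)$. This function has compact support in $X_n$. Since $\partial$ annihilates the density of $\mu_n$, we have $\langle\partial(\chi_\varepsilon\psi K\eta)\rangle=0$. As $\varepsilon\to0$, the function $\chi_\varepsilon$ tends boundedly to $1$, and $\partial\chi_\varepsilon$ is a combination of the $d\log(t_j-t_i)$ with coefficients that are uniformly $O(\varepsilon)$. Also $\psi'dx$ is a bounded multiple of $d\log x$. Proposition \ref{laurent} and dominated convergence give the result.
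\end{proof}

\section{Integrals along the fibres of \texorpdfstring{$x=t_n$}{x}}\label{sect:fibre}

\subsection{Logarithmic forms}
By a \emph{monomial} we mean a wedge product of forms $d\log(t_j-t_i)$. The next lemma is a version of Arnol'd's relations \cite{Ar}.

\begin{lemma}\label{split}
We have $\displaystyle\Omega^n_n=\Omega_n^{n-1}\wedge\frac{dx}{x}+\Omega_n^{n-1}\wedge\frac{dx}{x-1}$.
\end{lemma}

\begin{proof}
Let $d\log\ell_1\wedge\cdots\wedge d\log\ell_n$ be a non-zero monomial. The $\ell_k$ are then affine coordinates, so they have a unique common zero. Its last coordinate $a$ is $0$ or $1$, since otherwise we could translate all the coordinates equal to $a$ and obtain further common zeros. As $x-a$ is a linear combination of the $\ell_k$, the functions $\ell_k/(x-a)$ have linearly dependent differentials. Therefore $\bigwedge_k\big(d\log\ell_k-d\log(x-a)\big)=0$, and it suffices to expand this product.
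\end{proof}

Let $\veta$ be the column vector listing, up to sign, the monomials $\eta$ of degree $n-1$ with $\eta\wedge dx\neq0$. Its entries need not be independent. Put $\lambda=s_{[0,n]}$. Applying the lemma to each $\eta\wedge d\log(t_j-t_i)$, we choose square matrices $A,B$, whose entries are $\QQ$-linear forms in $\us$, such that
\begin{equation}\label{AB}
\veta\wedge\omega_{\us}=(\lambda+A)\,\veta\wedge\frac{dx}{x}+B\,\veta\wedge\frac{dx}{x-1}\ .
\end{equation}
The term $(i,j)=(n,n+1)$ is already $\eta\wedge\frac{dx}{x-1}$, and we leave it as it is. Then $B$ is the identity when $s_{n,n+1}=1$ and the other $s_{ij}$ vanish. In particular,
\begin{equation}\label{detB}
\det B\neq0\quad\hbox{in }\ \QQ[\us]\ .
\end{equation}
Lemma \ref{IBP} with $\psi=1$ gives
\begin{equation}\label{relation}
(\lambda+A)\,I\Big(\veta\wedge\frac{dx}{x}\Big)+B\,I\Big(\veta\wedge\frac{dx}{x-1}\Big)=0\ .
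\end{equation}

\subsection{The differential equation}
Write $t_i=x\tau_i$ for $0\leq i\leq n$, so that $\tau_0=0$ and $\tau_n=1$. This identifies $X_n$ with $X_{n-1}\times X_1$ up to a null set, and
$$d\mu_n=x^{n-1}\,d\mu_{n-1}(\tau)\,d\mu_1(x)\ ,\qquad K=\|x\|^\lambda K_0\,U_x\ ,$$
where
$$K_0=\prod_{0\leq i<j\leq n}\|\tau_j-\tau_i\|^{s_{ij}}\qquad\hbox{and}\qquad U_x=\prod_{i=1}^n\|1-x\tau_i\|^{s_{i,n+1}}\ .$$
For an entry $\eta$ of $\veta$, define $f_x$ and $R_\eta$ by
$$\eta\wedge dx=f_x(\tau)\,d\tau_1\wedge\cdots\wedge d\tau_{n-1}\wedge dx\ ,\qquad R_\eta(x)=\int_{X_{n-1}}K_0\,U_x\,f_x\,d\mu_{n-1}\ ,$$
and let $R=(R_\eta)$. Since $dt_1\wedge\cdots\wedge dt_n=x^{n-1}d\tau_1\wedge\cdots\wedge d\tau_{n-1}\wedge dx$, Fubini's theorem gives
\begin{equation}\label{fubini}
\langle\phi(x)\,K\,\veta\wedge dx\rangle=\int_{X_1}\phi\,\|x\|^\lambda R\,d\mu_1
\end{equation}
whenever the left-hand side converges absolutely.

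Modulo $dx$, the form $d\log(t_j-t_i)$ equals $d\log(\tau_j-\tau_i)$ if $j\leq n$, and $-x\,d\tau_i/(1-x\tau_i)$ if $j=n+1$. We may therefore set $x=0$, and $\eta_0=f_0\,d\tau_1\wedge\cdots\wedge d\tau_{n-1}$ lies in $\Omega^{n-1}_{n-1}$. Thus
\begin{equation}\label{initial}
v:=R(0)=I(\veta_0)
\end{equation}
is a vector of amplitudes with $n+2$ points, in the variables $s_c$ with $c\subsetneq[0,n]$.

\begin{proposition}\label{KZ}
In the sense of distributions on $X_1$,
$$R'=\Big(\frac Ax+\frac B{x-1}\Big)R\ .$$
\end{proposition}

\begin{proof}
By Lemma \ref{IBP}, \eqref{AB} and \eqref{fubini}, every $\psi\in C_c^\infty(X_1)$ satisfies
$$\int_{X_1}\Big(\psi'+\psi\,\Big(\frac{\lambda+A}{x}+\frac B{x-1}\Big)\Big)\|x\|^\lambda R\,d\mu_1=0\ .$$
The density of $\mu_1$ is invertible and annihilated by $\partial$, so it can be absorbed into $\psi$. Hence $\|x\|^\lambda R$ satisfies the stated equation with $\lambda+A$ in place of $A$. Now divide by $\|x\|^\lambda$.
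\end{proof}

\subsection{An estimate}
Put $\delta=1/(4n)$. In this paragraph the constants $C$ may depend on $\us$, but not on $x$ or $\tau$.

\begin{proposition}\label{estimate}
If $\sum s_{ij}<\delta/2$, then $|R(x)-v|\leq C\,(|x|^\delta+|x|^{1/4})$ for all $x\in X_1$.
\end{proposition}

\begin{proof}
Fix an entry $\eta$. Up to a constant factor,
$$f_x=\prod_{k\leq q}\frac{x}{1-xy_k}\ \prod_{k>q}\frac1{y_k}\ ,$$
where $y_1,\ldots,y_{n-1}$ are affine coordinates, of the form $\tau_i$ for $k\leq q$ and $\tau_j-\tau_i$ for $k>q$. Each denominator corresponds to its own factor $\|1-xy_k\|^{a_k}$ or $\|y_k\|^{a_k}$ of $K_0U_x$, with $0<a_k<\delta/2$. Note that $f_0=0$ if $q\geq1$, and $f_x=f_0$ if $q=0$.

\emph{Open case.} All factors of $K_0U_x$ are at most $1$, and $0<y_k<1$. Hence $K_0U_x|f_x|$ is at most $Cx^q$ times the integrable function $\prod_{k\leq q}(1-y_k)^{a_k-1}\prod_{k>q}y_k^{a_k-1}$. This settles the case $q\geq1$. For $q=0$, use in addition $0\leq1-U_x\leq x$.

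\emph{Closed case.} Let $T=1+|\tau_1|+\cdots+|\tau_{n-1}|$. We first show that, for all $x\in\CC$,
\begin{equation}\label{L2}
\int_{\CC^{n-1}}K_0\,|U_xf_x|^2\,T^{2\delta-1}\,d^2\tau\ \leq\ C\,|x|^{2q\delta}(1+|x|)^{2\delta}\ .
\end{equation}
The factors of $K_0U_x^2$ which do not correspond to denominators of $f_x$ have product at most $\big((1+|x|)T\big)^{2\delta}$. Moreover $T^{4\delta-1}\leq C\prod_k(1+|y_k|)^{-2\delta}$, because $2\delta(n+1)\leq1$. In the coordinates $y_k$, the integral is therefore at most $C(1+|x|)^{2\delta}$ times the product of the integrals
\begin{align*}
\int_\CC|x|^2\,|1-xy|^{4a_k-2}\,|y|^{-2\delta}\,d^2y&=C|x|^{2\delta}&&(k\leq q)\ ,\\
\int_\CC|y|^{2a_k-2}\,(1+|y|)^{-2\delta}\,d^2y&=C&&(k>q)\ .
\end{align*}
They converge since $0<4a_k<2\delta$, and the first is evaluated by rescaling $y$. This proves \eqref{L2}.

By the Cauchy--Schwarz inequality,
$$|R_\eta(x)-R_\eta(0)|^2\ \leq\ \int\frac{K_0\,T\,d^2\tau}{\prod_{i=0}^{n-1}|\tau_{i+1}-\tau_i|^2}\ \cdot\ \int K_0\,|U_xf_x-f_0|^2\,T^{-1}\,d^2\tau\ .$$
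The number $1$ and all the $\tau_j$ are sums of differences $\tau_{i+1}-\tau_i$, so the largest of these $n$ differences has modulus at least $T/n^2$. The other $n-1$ are affine coordinates. The first integral is thus finite, by \eqref{L2} with $q=0$ and $x=0$.

It remains to bound the second integral by $C(|x|^{2\delta}+|x|^{1/2})$. For $1\leq q\leq n-1$ this follows from \eqref{L2}, since $2n\delta=1/2$. For $q=0$ it follows from \eqref{L2} at $x=0$ and the inequality $|U_x-1|\leq C(|x|T)^\delta$. The latter holds because $U_x-1=O(|x|T)$ when $|x|T\leq1/2$, and $U_x\leq(1+|x|T)^\delta$ everywhere.
\end{proof}

\section{Functions of one variable}\label{sect:one}

\subsection{Background on polylogarithms}\label{sect:polylog}
Let $\W$ be the set of words in the letters $0,1$ which end in $1$, and let $|w|$ be the length of $w$. For words which also begin with $0$, put
$$\zeta^\mm[0^{k_r-1}1\cdots0^{k_1-1}1]=(-1)^r\zeta^\mm(k_1,\ldots,k_r)\ ,$$
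so that $\zeta^\mm[w]\in\Ho_{|w|}$. In both cases there are real-analytic functions $L_w$ on $X_1$, for $w\in\W$, with the following properties.
\begin{enumerate}
\item $L_1=\log\|1-x\|$, and $L_{aw}'=L_w/(x-a)$ for $a\in\{0,1\}$.
\item $L_w$ is $O(|x|)$ times a power of a logarithm at $0$, and grows at most like a power of a logarithm at $1$ and, in the closed case, at $\infty$.
\item $L_{0w}$ extends continuously to $x=1$. Its value there is $\per\zeta^\mm[0w]$ in the open case and $\sv\zeta^\mm[0w]$ in the closed case.
\end{enumerate}
In the open case these are the usual iterated integrals from $0$ to $x$. In the closed case they are Brown's single-valued multiple polylogarithms \cite{BrCR}, which are linear combinations of products of iterated integrals and their complex conjugates, normalised to vanish at $0$. Their values at $1$ are identified with $\sv\zeta^\mm$ in \cite[Theorem 1.1 and \S\S5--6]{BrSV}.

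\subsection{A bound for primitives}
For a measurable function $g$ on $X_1$, with scalar or vector values, put
$$|g|_\rho=\operatorname*{ess\,sup}\frac{|g|}{\rho}\ ,\qquad\hbox{where}\quad\rho(x)=|x|^{1/4}+\Big|\frac x{1-x}\Big|^\delta\ .$$
The functions $L_w$ have finite norm by property (2), and so does $R-v$ by Proposition \ref{estimate}.

\begin{lemma}\label{primitive}
There is a constant $\kappa$, depending only on $n$, with the following property. Suppose that $g,h_0,h_1$ have finite norm, that $b$ is constant, and that
$$g'=\frac{b+h_0}{x}+\frac{h_1}{x-1}$$
as distributions on $X_1$. Then $b=0$ and $|g|_\rho\leq\kappa\,(|h_0|_\rho+|h_1|_\rho)$.
\end{lemma}

\begin{proof}
Put $h=h_0/x+h_1/(x-1)$ and $m=|h_0|_\rho+|h_1|_\rho$. Comparing orders at $0,1,\infty$ shows that
\begin{equation}\label{hbound}
|h(t)|\leq Cm\,\big(|t|^{-3/4}+|u|^{\delta-1}|du/dt|\big)\ ,\qquad u=\frac t{1-t}\ ,
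\end{equation}
where $C$ now depends only on $n$. In the open and closed cases respectively, set
$$G(x)=\int_0^xh(t)\,dt\ ,\qquad G(x)=\frac1\pi\int_\CC\Big(\frac1{\overline t}+\frac1{\overline x-\overline t}\Big)h(t)\,d^2t\ .$$
The second is the conjugate of the normalised Cauchy transform of \cite[Chapter V]{Ah}. We claim that $|G|\leq Cm\rho$. In the open case, integrate \eqref{hbound}. In the closed case, rescaling $t$ gives
$$\int_\CC\frac{|x|}{|t|\,|x-t|}\,|t|^{\alpha-1}\,d^2t=C_\alpha|x|^\alpha\qquad(0<\alpha<1)\ .$$
This deals with the first term of \eqref{hbound}. It also deals with the second, because the form $\frac{x\,dt}{t(x-t)}$ is unchanged when $z\mapsto z/(1-z)$ is applied to both $t$ and $x$.

We have $G'=h$; in the closed case this is because $1/(\pi\overline x)$ is a fundamental solution of $\partial/\partial x$. So $H=g-G-b\log\|x\|$ satisfies $H'=0$. In the open case $H$ is constant. In the closed case it is antiholomorphic by Weyl's lemma, and it is $O(|\log|x||)$ at $0$, $O(|1-x|^{-\delta})$ at $1$ and $O(|x|^{1/4})$ at $\infty$. Its singularities are therefore removable, and it is again constant. Since $g-G=O(\rho)$ and $\rho(x)\to0$ as $x\to0$, we conclude that $b=0$ and $g=G$.
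\end{proof}

In particular $|L_{aw}|_\rho\leq\kappa|L_w|_\rho$, and so
\begin{equation}\label{Lbound}
|L_w|_\rho\leq C\kappa^{|w|}\qquad(w\in\W)\ .
\end{equation}

\section{Motivic amplitudes}\label{sect:mot}

\subsection{The recursion}
Let $w(A,B)$ be the matrix product obtained from a word $w$ by substituting $A$ for $0$ and $B$ for $1$. Define
\begin{equation}\label{Psi}
\Psi^\mm=\frac1\lambda+\sum_{k\geq0}\ \sum_{w\in\W}(-\lambda)^k\,\zeta^\mm[0^{k+1}w]\ w(A,B)\ .
\end{equation}
Its part of degree $d$ in $\us$ has coefficients in $\Ho_{d+1}$. Put $\Psi=\per\Psi^\mm$ in the open case and $\Psi=\sv\Psi^\mm$ in the closed case.

\begin{theorem}\label{recursion}
In both cases we have the identity of Laurent series
$$I\Big(\veta\wedge\frac{dx}x\Big)=\Psi\ I(\veta_0)\ .$$
\end{theorem}

\begin{proof}
Take the $s_{ij}>0$ so small that the preceding results apply, that $\kappa\lambda<1$, and that $\kappa(|A|+|B|)<1$ for the operator norms. For $m\geq0$ consider the remainder
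$$g_m=R-v-\sum_{w\in\W,\ |w|\leq m}L_w\ w(A,B)\,v\ ,$$
which has finite norm. Proposition \ref{KZ} and property (1) give
$$g_{m+1}'=\frac{Av+Ag_m}{x}+\frac{Bg_m}{x-1}\ .$$
By Lemma \ref{primitive}, $Av=0$ and $|g_{m+1}|_\rho\leq\kappa(|A|+|B|)\,|g_m|_\rho$. Hence
\begin{equation}\label{Rseries}
R-v=\sum_{w\in\W}L_w\ w(A,B)\,v\qquad\hbox{in the norm }|\cdot|_\rho\ .
\end{equation}

By \eqref{fubini}, the vector we want is $\Lambda(R)$, where
$$\Lambda(g)=\int_{X_1}\frac{\|x\|^\lambda}{x}\,g\,d\mu_1\ .$$
As $0<\lambda<1/8$, this integral converges absolutely for $g=1$ and for $g=\rho$. In particular $\Lambda$ is continuous for $|\cdot|_\rho$. Applying \eqref{FTC} to $\|x\|^\lambda$ and to $\|x\|^\lambda L_{0w}$ gives
$$\Lambda(1)=\frac1\lambda\ ,\qquad\Lambda(L_w)=L_{0w}(1)-\lambda\,\Lambda(L_{0w})\ .$$
By \eqref{Lbound}, the second identity implies $|L_{0w}(1)|\leq C\kappa^{|w|}$, and it can be iterated to give
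$$\Lambda(L_w)=\sum_{k\geq0}(-\lambda)^kL_{0^{k+1}w}(1)\ .$$
With property (3), the bound shows that $\lambda\Psi$ converges to a holomorphic function near $\us=0$, and applying $\Lambda$ to \eqref{Rseries} yields $\Lambda(R)=\Psi v$. After multiplication by $\prod_cs_c$, both sides of the theorem are holomorphic on a ball around $\us=0$. They agree on a non-empty open set of its real points, so their expansions coincide.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $E_d$ be the finite-dimensional $\QQ$-vector space spanned by the products $\prod_cs_c^{e_c}$ with $e_c\geq-1$ and $\sum_ce_c=d$. By Proposition \ref{laurent}, both amplitudes of any $\omega\in\Omega^n_n$ have expansions in $\prod_d\CC\otimes E_d$. Call an element of $\prod_d\Ho_{n+d}\otimes E_d$ a \emph{lift} of $\omega$ if $\per$ and $\sv$ send it to $I^\open(\omega)$ and $I^\closed(\omega)$. The forms which have a lift make up a $\QQ$-vector space. We show by induction on $n$ that it is all of $\Omega^n_n$. For $n=0$, both amplitudes are equal to the rational number $\omega$.

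Let $n\geq1$, and let $v^\mm$ be a vector of lifts of the entries of $\veta_0$. The series $v^\mm$ does not involve $\lambda=s_{[0,n]}$, and $\lambda\Psi^\mm$ is a power series. Thus all exponents in
$$F=\Psi^\mm\,v^\mm$$
are at least $-1$. Weight exceeds degree by $1$ in $\Psi^\mm$ and by $n-1$ in $v^\mm$, hence by $n$ in $F$. Since $\per$ and $\sv$ are algebra homomorphisms, Theorem \ref{recursion} shows that $F$ lifts $\veta\wedge\frac{dx}x$.

Let $r$ be the length of $\veta$. By \eqref{detB}, the map $B:E_d^r\to E_{d+1}^r$ is injective. Choose a $\QQ$-linear left inverse $B_d^\dagger$ and put
$$P_d=-B_d^\dagger\circ(\lambda+A)\ \in\ \mathrm{End}_\QQ(E_d^r)\ .$$
By \eqref{relation}, in both cases $P_d$ carries the part of degree $d$ of $I(\veta\wedge\frac{dx}x)$ to that of $I(\veta\wedge\frac{dx}{x-1})$. On $\Ho\otimes E_d^r$ it acts through the second factor only, so it preserves weights and commutes with $\per$ and $\sv$. Applying the $P_d$ to the homogeneous parts of $F$ therefore gives a lift of $\veta\wedge\frac{dx}{x-1}$. By Lemma \ref{split}, every form in $\Omega^n_n$ has a lift.

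Finally, delete from a lift of $\omega$ any terms whose poles are not of the kind allowed in the theorem. By Proposition \ref{laurent}, this changes neither of its two images. \qed

\begin{remark}
The series $I^\mm(\omega)$ is built from \eqref{Psi} by rational linear algebra alone. Like the lift in \cite{BD2}, its construction involves choices. If $\per$ is injective on $\Ho$, as the period conjecture predicts, then all lifts coincide. We do not claim to identify the two constructions unconditionally, and Theorem \ref{main} does not require it.
\end{remark}

\begin{example}
For $n=1$ we have $\veta=(1)$, $A=0$, $B=s_{12}$ and $\lambda=s_{01}$, and Theorem \ref{recursion} is \eqref{introbeta}. For $n=2$, the entries of $\veta$ are $d\log t_1$, $d\log(t_2-t_1)$ and $d\log(1-t_1)$. We have $\lambda=s_{01}+s_{02}+s_{12}$, and we may take
$$A=-\begin{pmatrix}s_{01}&s_{12}&0\\s_{01}&s_{12}&0\\0&0&s_{01}+s_{12}\end{pmatrix},\qquad B=\begin{pmatrix}s_{23}&0&0\\0&s_{23}+s_{13}&-s_{13}\\0&-s_{12}&s_{23}+s_{12}\end{pmatrix}.$$
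Up to terms of degree at least one, $v^\mm$ has entries $1/s_{01}$, $-1/s_{12}$ and $0$. Using $\zeta^\mm(1,2)=\zeta^\mm(3)$, the third entry of $-\Psi^\mm v^\mm$ is
$$I^\mm\Big(\frac{dt_1\wedge dt_2}{(1-t_1)\,t_2}\Big)=\zeta^\mm(2)-(2s_{01}+s_{02}+3s_{12}+s_{13}+2s_{23})\,\zeta^\mm(3)+\cdots\ .$$
To this order, the closed amplitude is obtained by replacing $\zeta^\mm(2)$ with $0$ and $\zeta^\mm(3)$ with $2\zeta(3)$.
\end{example}

\begin{thebibliography}{BSST14}

\bibitem[Ahl66]{Ah} L.~Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem[Aom87]{Ao} K.~Aomoto, \emph{Gauss--Manin connection of integral of difference products}, J. Math. Soc. Japan \textbf{39} (1987), 191--208.

\bibitem[Arn69]{Ar} V.~I.~Arnol'd, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem[Ati70]{At} M.~F.~Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

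\bibitem[BBZ24]{BBZ} K.~Baune, J.~Broedel and F.~Zerbini, \emph{Closed-string amplitude recursions from the Deligne associator}, arXiv:2412.17579.

\bibitem[BCS10]{BCS} F.~Brown, S.~Carr and L.~Schneps, \emph{The algebra of cell-zeta values}, Compos. Math. \textbf{146} (2010), 731--771.

\bibitem[BD21a]{BD1} F.~Brown and C.~Dupont, \emph{Single-valued integration and double copy}, J. Reine Angew. Math. \textbf{775} (2021), 145--196.

\bibitem[BD21b]{BD2} F.~Brown and C.~Dupont, \emph{Single-valued integration and superstring amplitudes in genus zero}, Comm. Math. Phys. \textbf{382} (2021), 815--874; arXiv:1910.01107.

\bibitem[Bro04]{BrCR} F.~Brown, \emph{Polylogarithmes multiples uniformes en une variable}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 527--532.

\bibitem[Bro09]{BrENS} F.~Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 371--489.

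\bibitem[Bro14]{BrSV} F.~Brown, \emph{Single-valued motivic periods and multiple zeta values}, Forum Math. Sigma \textbf{2} (2014), e25; arXiv:1309.5309.

\bibitem[BSST14]{BSST} J.~Broedel, O.~Schlotterer, S.~Stieberger and T.~Terasoma, \emph{All order $\alpha'$-expansion of superstring trees from the Drinfeld associator}, Phys. Rev. D \textbf{89} (2014), 066014.

\bibitem[BVZ19]{BVZ} M.~Bocardo-Gaspar, W.~Veys and W.~A.~Z\'u\~niga-Galindo, \emph{Meromorphic continuation of Koba--Nielsen string amplitudes}, arXiv:1905.10879.

\bibitem[Sch14]{Sc} O.~Schnetz, \emph{Graphical functions and single-valued multiple polylogarithms}, Commun. Number Theory Phys. \textbf{8} (2014), 589--675.

\bibitem[SS19]{SS} O.~Schlotterer and O.~Schnetz, \emph{Closed strings as single-valued open strings: a genus-zero derivation}, J. Phys. A \textbf{52} (2019), 045401.

\bibitem[ST14]{ST} S.~Stieberger and T.~R.~Taylor, \emph{Closed string amplitudes as single-valued open string amplitudes}, Nuclear Phys. B \textbf{881} (2014), 269--287.

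\bibitem[Sti14]{St} S.~Stieberger, \emph{Closed superstring amplitudes, single-valued multiple zeta values and the Deligne associator}, J. Phys. A \textbf{47} (2014), 155401.

\bibitem[Ter02]{Te} T.~Terasoma, \emph{Selberg integrals and multiple zeta values}, Compositio Math. \textbf{133} (2002), 1--24.

\bibitem[VZ22]{VZ} P.~Vanhove and F.~Zerbini, \emph{Single-valued hyperlogarithms, correlation functions and closed string amplitudes}, Adv. Theor. Math. Phys. \textbf{26} (2022), 455--530.

\end{thebibliography}

\end{document}
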